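# A SHARP COUPLING THRESHOLD FOR CHAOS SYNCHRONIZATION IN A STAR OF TIME DELAY COUPLED JOSEPHSON JUNCTIONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that a chaotic central Josephson junction can synchronize any number of underdamped junctions through a delay line, and we find the coupling that this requires. For strong slow drive, weak damping and an explicit range of delays, the threshold is

$$\alpha+\beta=\left(\frac{\pi\sqrt{\beta^2+\Omega^2}}{2\,i_0\,\Omega}\right)^{1/2}.$$

Here $\alpha$ is the coupling, $\beta$ the damping, and $i_0,\Omega$ the amplitude and frequency of the drive. Above the threshold the driven junctions converge to one another exponentially, from arbitrary initial states, along almost every strongly chaotic trajectory of the central junction. No noise is needed. Below it, a small bias mismatch produces phase errors of order one.

PACS number(s): 05.45.Xt, 05.45.Gg, 74.50.+r

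## I. INTRODUCTION

The ac-driven Josephson junction is one of the standard examples of a chaotic oscillator [1]. It is also a radiation source, though a weak one. Useful terahertz output needs many junctions oscillating in phase, since $N$ coherent emitters can give a power of order $N^2$ [2].

Shahverdiev, Hashimova, Bayramov and Nuriev [3] proposed to obtain such coherence by feeding every junction with the delayed voltage of one chaotic junction. At one set of parameters their simulations gave a correlation coefficient of 0.99 for 100 junctions, much better than for a series connection [4]. Later simulations included mismatch and noise [5], and a three-junction relay was studied in [6]. These works leave open whether the junctions converge exactly, whether they do so from every initial state, and how the required coupling depends on the drive. The difficulty is that a resistor exerts no restoring force on a phase difference.

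More is known for other kinds of forcing. Synchronization by common noise or random impulses is well understood for phase oscillators and overdamped junctions [7-10]. For deterministic forcing by a uniformly expanding map, Homburg [11] proved global synchronization for an open class of circle diffeomorphisms, and Rajasekar [12] proved local synchronization for another class. These results do not apply to the star, whose driver is not uniformly hyperbolic and whose driven elements have inertia and may fold phase space.

In this paper we answer the three questions for the equations of [3] in the regime of strong drive. To our knowledge this is the first proof of chaos synchronization for that model, and the first formula for its threshold. We use several established ideas:

- the replacement of fast resonance crossings by kicks [13];
- the Lyapunov exponent of a sine map with random phase [7,8];
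- hyperbolic times [14];
- the control of a weakly expanding system by a strongly expanding one [15,12].

The new steps are a conditional equidistribution lemma for a non-hyperbolic deterministic driver, and its combination with a two-junction inequality that holds right up to the threshold.

Section II introduces the model and reduces it to a map. Section III states and proves the synchronization results. Section IV contains the conclusions and the limits of what is proved.

## II. THE STAR OF JUNCTIONS UNDER A STRONG DRIVE

The central junction $1$ drives the outer junctions $j=2,\dots,N+1$ according to [3]

$$\ddot\phi_1+\beta\dot\phi_1+\sin\phi_1=i_{dc}+i_0\cos\Omega t,\tag{1}$$

$$\ddot\phi_j+\beta\dot\phi_j+\sin\phi_j=i_{dc}+i_0\cos\Omega t-\alpha\big(\dot\phi_j-\dot\phi_1(t-\tau)\big).\tag{2}$$

The phase of the drive is absorbed in the initial time. The bias may be constant, or any measurable function of time, with $|i_{dc}|\le1$. We put $\gamma=\alpha+\beta$ and

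$$\kappa=\left(\frac{2\pi\sqrt{\beta^2+\Omega^2}}{i_0\Omega}\right)^{1/2},\qquad K=\frac\kappa\gamma,\qquad M=\frac{\pi\beta}{\Omega},\qquad L=\frac{\kappa(1-e^{-M})}{\beta},$$

$$w=1-\cos\Omega\tau-\frac\beta\Omega\sin\Omega\tau .$$

Under a strong drive the supercurrent averages out, except when the voltage passes through zero. There it gives the junction a kick of size $\kappa$. The numbers $L$ and $K$ measure the effect of this kick on the central and on an outer junction.

We fix $K$, $M$ and $\Omega\tau$, take $L$ large, and then take $\kappa$ small. Thus $\beta,\Omega\ll\alpha\ll1\ll i_0$, and all junctions are underdamped. Unless stated otherwise, constants $C,c>0$ are independent of $L$, $\kappa$, $N$ and time.

Let $\Phi_1(t)$ and $\Phi(t)$ solve Eqs. (1) and (2) with the sine terms removed, where Eq. (2) is written for $\phi_j(t+\tau)$. We take the steady response to the ac drive plus the response from rest to the bias. Define

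$$x=\phi_1-\Phi_1,\qquad \delta_j=\phi_j(t+\tau)-\Phi-x .$$

In the time $s=\kappa t$, Eqs. (1) and (2) become exactly

$$x_{ss}+\frac\beta\kappa x_s=-\frac{\sin(\Phi_1+x)}{\kappa^2},\qquad 
\delta_{ss}+\frac{\delta_s}{K}=\frac{\sin(\Phi_1+x)-\sin(\Phi+x+\delta)}{\kappa^2}.\tag{3}$$

The ac part of $\dot\Phi_1$ vanishes at times $s_n$ spaced by $H=\pi\kappa/\Omega=LM/(1-e^{-M})$. We call $s_n-H/2$ the $n$th section. At that section, let $(\theta,p)$ be the values that $(x,x_s)$ would reach at $s_n$ under force-free motion. For an outer junction let $z=\delta+K\delta_s$ and $q=\delta_s$.

**Lemma 1.** *Let $L$ be large and $\kappa\le\kappa_0(L)$. After finitely many sections, any bounded set of initial states lies in the strip $|p|\le2/M$, $|q|\le1$, and it stays there. In the strip, the map from section $n$ to section $n+1$ is*

$$\theta'=\theta+L\big(p-\sin(\theta+a_n)\big),\qquad p'=e^{-M}\big(p-\sin(\theta+a_n)\big),\tag{4}$$

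$$z'=z+K\sin(\theta+a_n)-K\sin u,\qquad q'=0,\tag{5}$$

*where*

$$u=\theta+z+b_n+Kwp-B\sin(\theta+a_n),\qquad B=K(w_+-1+e^{-w_+}),\qquad w_+=\max(w,0).$$

*The phases $a_n,b_n$ do not depend on the state. The error in (4) has $C^2$ norm at most $L^{-3}$, and the error in (5) has $C^1$ norm at most $C/L$. The errors are $2\pi$-periodic in $\theta,z$ and are the same functions for all outer junctions.*

Equation (4) is the dissipative standard map [16].

*Proof.* The ac parts of $\dot\Phi_1$ and $\dot\Phi$ are $\mathrm{Re}(Ae^{i\Omega t})$ and $\mathrm{Re}(rAe^{i\Omega t})$, where

$$A=\frac{i_0}{\beta+i\Omega},\qquad r=1+\frac{(\beta+i\Omega)(e^{i\Omega\tau}-1)}{\gamma+i\Omega}.$$

Hence $|r|=1+O(1/L)$, and the ac part of $\dot\Phi$ vanishes at $s_n-\kappa(\arg r)/\Omega=s_n+Kw+O(1/L)$.

We first let $\kappa\to0$ at fixed $L$, allowing constants to depend on $L$. Each of $\Phi_1,\Phi$ is $\kappa^{-4}$ times a fixed sinusoid in $s$, plus a term whose first two derivatives are $O(\kappa^{-2})$. Between two sections the sinusoid has one critical point $s_*$. There its second derivative has modulus $2\pi$ for $\Phi_1$ and $2\pi|r|$ for $\Phi$.

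Let $U_1=\kappa^{-2}\int e^{i\Phi_1}ds$ and $U_2=\kappa^{-2}\int e^{i\Phi}ds$, starting from the section. For large $R$ and $|s-s_*|\ge R\kappa^2$, the derivative of the phase has modulus at least $c\kappa^{-4}|s-s_*|$. Integration by parts bounds the contribution of this region by $C/R$. On the remaining interval, rescaling $s-s_*$ by $\kappa^2$ gives a Fresnel integral up to $o(1)$. So $U_1,U_2$ are bounded, and they approach step functions with jumps $e^{ia_n}$ and $|r|^{-1/2}e^{ib_n}$. The convergence holds in $L^1$ and at the next section, uniformly in $n$.

For $y=(x,\delta)$, Eq. (3) has the form $y_{ss}=-\Gamma y_s+\sum_l\mathrm{Im}\,(U_l'G_l(y))$, with $\Gamma$ constant and $G_l$ smooth and periodic. Introducing a new variable $\omega$, we rewrite it as

$$y_s=\omega+\sum_l\mathrm{Im}\,(U_lG_l),\qquad \omega_s=-\Gamma y_s-\sum_l\mathrm{Im}\,(U_l\,DG_l\,y_s).$$

This system contains no derivative of $U_l$ and is affine in $\omega$. Apply Gronwall's inequality to it and to its first two variational equations. On bounded sets, the section map then differs by $o(1)$ in $C^2$ from the map obtained with the step functions.

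For the step functions the motion is free apart from two kicks. At $s_n$, $x_s$ jumps by $-\sin(\theta+a_n)$ and $\delta_s$ by the opposite amount. This gives (4). At $s_n+Kw+O(1/L)$, $\delta_s$ jumps by $-|r|^{-1/2}\sin(x+\delta+b_n)$. At that moment, up to $C^1$ errors $O(1/L)$,

$$x=\theta+Kwp-Kw_+\sin(\theta+a_n),\qquad \delta=z+K(1-e^{-w_+})\sin(\theta+a_n).$$

Free motion conserves $z$ and damps $q$ at the rate $1/K$. This gives (5).

It remains to prove absorption. By (3), the first two derivatives of $x$ and $\delta$ are eventually $O(\kappa^{-2})$. The integration by parts above then applies to the full phases $\Phi_1+x$ and $\Phi+x+\delta$. So the right-hand sides of (3) have bounded integrals over every subinterval of a half period. It follows that $p$ and $q$ are eventually bounded independently of $\kappa$. On this bounded set the approximation by kicks is valid. The kicked map obeys $|p'|\le e^{-M}(|p|+1)$ and $|q'|\le e^{-cL}(|q|+C)$, so the orbit enters the strip and stays there. ∎

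## III. THE SYNCHRONIZATION THRESHOLD

Let $\xi\in[0,2\pi]$ be the initial phase of the central junction. The other initial data are arbitrary constants or smooth functions of $\xi$; those of the outer junctions are taken a time $\tau$ later. Put

$$\lambda(\xi)=\liminf_{n\to\infty}\frac1n\log\big|\partial_\xi(\phi_1,\dot\phi_1)\big|_{\text{section }n}.$$

We call $\xi$ *strongly chaotic* if $\lambda(\xi)\ge(1-\eta)\log L$, where $\eta>0$ is small. For comparison, Chirikov's estimate of the exponent of a standard map is $\log(L/2)$ [13].

We use two conventions.

- A statement holds *in the strong-drive regime* if there is a $w_0$ with the following property. For fixed $M$ and $\Omega\tau$ with $w\le0$ or $w\ge w_0$, and for any sufficiently small $\eta$, it is true for all $L\ge L_0$ and $\kappa\le\kappa_0(L)$. These thresholds may depend on the fixed quantities in the statement, but not on $N$ or on the initial data.
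- *Almost every* strongly chaotic $\xi$ means all of them outside a set of Hausdorff dimension at most $1-c/\log L$. In particular, the exceptions have Lebesgue measure zero.

The condition $w\le0$ says that $\Omega\tau$ modulo $2\pi$ lies in $[0,2\arctan(\beta/\Omega)]$, so arbitrarily long delays are allowed. For large $\beta/\Omega$, only two windows of $\Omega\tau$, of width $O(\Omega/\beta)$, are excluded.

We shall need the classical integral

$$\Lambda(K)=\frac1{2\pi}\int_0^{2\pi}\log|1-K\cos u|\,du=
\begin{cases}\log\dfrac{1+\sqrt{1-K^2}}2,&K\le1,\\[2mm] \log\dfrac K2,&K\ge1.\end{cases}$$

It is negative exactly when $0<K<2$.

**Theorem 1 (identical junctions).** *Fix $\varepsilon>0$. The following hold in the strong-drive regime.*

*(a) Let $K<2$. For every $N$, all initial data and almost every strongly chaotic $\xi$,*

$$\limsup_{t\to\infty}\frac{\pi}{\Omega t}\log\max_{j,k\ge2}\Big(|e^{i\phi_j}-e^{i\phi_k}|+|\dot\phi_j-\dot\phi_k|\Big)\le\Lambda(K)+\varepsilon .$$

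*(b) Let $K>2$ and $w\le0$. There are initial data for which two outer junctions fail to converge to each other on a set of strongly chaotic $\xi$ of dimension at least $1-\varepsilon/\log L$. Thus convergence for almost every strongly chaotic $\xi$, in the above sense, is lost.*

For $K<2$ the correlation coefficient of any two outer voltages, or supercurrents, is therefore exactly one. Also $|\sum_je^{i\phi_j}|^2\to N^2$. We measure errors by phases, because under a strong drive even unsynchronized junctions share a large linear voltage response.

**Theorem 2 (mismatched junctions).** *Let the biases of outer junctions $j$ and $k$ differ by $\mu\gamma\Omega/\pi$, where $0<\mu\le\mu_0(K)$ is fixed. Let $E_n$ be the mean of $|\sin\frac12(\phi_j-\phi_k)(t+\tau)|$ over the first $n$ sections. In the strong-drive regime, for all initial data and almost every strongly chaotic $\xi$,*

$$\limsup E_n\le C\mu^{\chi}\quad\text{if }K<2,\qquad\qquad \liminf E_n\ge c\quad\text{if }K>2 .$$

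*The positive constants $C,c,\chi$ depend only on $K$.*

The next statement shows that the hypothesis on the central junction is met.

**Proposition 3.** *Fix $0<\eta\le1/10$, and let $L$ be large and $\kappa\le\kappa_0(L)$.*

*(a) For any bias, in particular a constant one, start at a section with $p=0$. Then the strongly chaotic $\xi$ form a set of dimension at least $1-CL^{-\eta}/\log L$.*

*(b) Add to a constant bias of modulus at most $1/2$ a jitter that is constant between sections. Let its values be independent and uniform in $[-\sigma,\sigma]$, with $\sigma=\beta^2L^{-\eta/8}$. Then, for any initial data, with probability one Lebesgue almost every $\xi$ is strongly chaotic.*

The dimension in (a) exceeds that of the exceptional set in Theorem 1(a). So synchronized chaos exists in the noise-free equations at every parameter value of the regime with $K<2$. In case (b), Theorems 1(a) and 2 hold for Lebesgue almost every $\xi$ with no further condition. The jitter moves the phase by only $O(L^{-\eta/8})$ per half period.

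### Equidistribution of the kick phase

Consider two outer junctions $j,k$. Write $\Delta_n=z_k-z_j$ at section $n$, and let $u_n$ be the phase $u$ of junction $j$. For a function $f(\Delta,u)$ on the torus, let $\bar f(\Delta)$ be its mean over $u$.

**Lemma 2.** *Let $f$ be continuous and $\varepsilon>0$. In the strong-drive regime,*

$$\limsup_{n\to\infty}\Big|\frac1n\sum_{l<n}\big(f(\Delta_l,u_l)-\bar f(\Delta_l)\big)\Big|\le\varepsilon$$

*for all strongly chaotic $\xi$ outside a set of dimension at most $1-c_0\varepsilon^2/(\|f\|_\infty^2\log L)$. Here $c_0>0$ is an absolute constant.*

*Proof.* By uniform approximation we may assume that $f$ is Lipschitz. Let $Y=(p,z_j,q_j,z_k,q_k)$. By Lemma 1, $Y'$ is a function of $(\theta,Y)$ with derivative bounded by $C$. The first two derivatives of the central map are bounded by $3L$ in the maximum norm.

If $w\le0$, then $B=0$, and the mean of $f$ over $\theta$ at fixed $Y$ equals $\bar f(\Delta)$. If $w\ge w_0$, the mean of $e^{imu}$ over $\theta$ has the modulus of the Bessel function $J_m(mB)$, which tends to zero as $B\to\infty$ for $m\ne0$. So for large $w_0$ the two means of $f$ differ by at most $\varepsilon/8$. It therefore suffices to bound the time average of

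$$g_n(\xi)=f(\Delta_n,u_n)-\big(\text{mean of }f\text{ over }\theta\text{ at }Y=Y_n\big).$$

We count sections from the entry into the strip, and set $v_n=\partial_\xi(\theta_n,p_n)$ and $D_n=|v_n|>0$.

*Step 1: good times.* Call $n$ *good* at $\xi$ if

$$D_n\ge L^{0.9(n-l)}D_l\qquad\text{for all }l\le n .$$

These are the record times of the sequence $\log D_n-0.9\,n\log L$, whose increments are at most $0.1\log L+\log3$. For strongly chaotic $\xi$ this sequence grows at a rate of at least $(0.1-\eta)\log L$. So the good times have lower density at least $1-10\eta-11/\log L$.

*Step 2: distortion.* Let $n$ be good at $\xi_0$. In the next two displays all $D$'s are evaluated at $\xi_0$. Suppose that $D_i(\xi)\le2D_i(\xi_0)$ for $i<l$, where $l\le n$. The chain rule gives

$$|\partial_\xi v_l|\le4\sum_{i<l}(3L)^{l-i}D_i^2+(3L)^lC_0\le CL^{-0.8}D_lD_n .\tag{6}$$

Here $C_0$ depends on the initial curve. For the last inequality we used $D_i\le L^{-0.9(n-i)}D_n$ and $D_l\ge(3L)^{l-n}D_n$, and we took $n\ge n_0$ to absorb the term with $C_0$. In the same way, when $l=n$,

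$$|\partial_\xi Y_n|\le2\sum_{i<n}C^{n-i}D_i+C^nC_0\le CL^{-0.9}D_n .\tag{7}$$

Let $Q=\lceil L^{1/5}\rceil$ and consider $|\xi-\xi_0|\le Q^2/D_n(\xi_0)$. Induction on $l$ in (6) shows that on this interval every $v_l$ with $l\le n$ is constant up to a relative error $O(L^{-0.4})$. By (7), $Y_n$ varies there by $O(L^{-0.5})$, and $|\partial_\xi\theta_n|=D_n$.

Two consequences follow for subintervals $J$ of this interval, with $o(1)$ referring to $L\to\infty$.

- If $|J|D_n(\xi_0)\ge Q$, then $\theta_n$ winds many times at almost constant speed. So $g_n$ has mean $o(1)$ on $J$.
- If $|J|D_n(\xi_0)\le1/Q$, then $g_n$ has oscillation $o(1)$ on $J$.

*Step 3: a martingale indexed by scale.* Let $\mathcal D_m$ be the partition of $[0,2\pi]$ into $Q^m$ equal intervals. For each $n\ge n_0$, consider the intervals $J$ of these partitions that contain a point $\xi_0$ at which $n$ is good and

$$Q\le|J|D_n(\xi_0)<Q^2 .$$

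We say that the maximal such intervals are *marked* by $n$. They are disjoint and cover all points at which $n$ is good. For large $n$ their level $m$ is at most $6n$, because $D_n\le(3L)^nD_0$.

Suppose that $J$ is marked by $n$, that $J'$ is marked by $n'>n$, and that they intersect. Then $J'$ is strictly smaller than $J$. Otherwise $J\subset J'$, and Step 2 would give $Q/2\le|J|D_n\le2L^{-0.9}Q^2$ on $J$, which is false for large $L$. Hence the levels of the marked intervals containing a given $\xi$ increase strictly with the marking time.

Let $\mathbb E$ refer to normalized Lebesgue measure. On $J\in\mathcal D_m$ marked by $n$ define

$$Z_m=\mathbb E[g_n|\mathcal D_{m+3}]-\mathbb E[g_n|\mathcal D_m],$$

and put $Z_m=0$ on unmarked intervals. Step 2 gives $Z_m=g_n+o(1)$ on $J$. Along each residue class of $m$ modulo 3, the $Z_m$ are martingale differences bounded by $4\|f\|_\infty$.

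Azuma's inequality [17] says that a sum of $m$ martingale differences bounded by $b$ exceeds $t$ in modulus with probability at most $2e^{-t^2/2mb^2}$. So the set where $|\sum_{i\le m}Z_i|>\varepsilon m/24$ has measure at most $C\exp(-c_1\varepsilon^2m/\|f\|_\infty^2)$, with $c_1$ absolute. This set is a union of intervals of $\mathcal D_{m+3}$. The points that lie in infinitely many of these sets therefore have dimension at most $1-c_1\varepsilon^2/(\|f\|_\infty^2\log Q)$.

Take any other strongly chaotic $\xi$ and a large $n$. Let $m\le6n$ be the level of its last marked time up to $n$. The sum of the $g_l$ over marked times $l\le n$ equals $\sum_{i\le m}Z_i+o(1)n$, so its modulus is at most $(\varepsilon/4+o(1))n$. By Step 1, the unmarked times add at most $2\|f\|_\infty(10\eta+12/\log L)n$. Taking $\eta$ small and $L$ large completes the proof. ∎

### Contraction of a pair of junctions

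Define

$$\Delta^+=\Delta-2K\sin\frac\Delta2\cos\Big(u+\frac\Delta2\Big),\qquad \rho(\Delta)=\Big|\sin\frac\Delta2\Big|,\qquad h(\Delta,u)=\frac{\rho(\Delta^+)}{\rho(\Delta)} .$$

The function $h$ extends to a Lipschitz function on the torus, with $h(0,u)=|1-K\cos u|$. Let $d_n=2\rho(\Delta_n)+|q_k-q_j|$ at section $n$. Subtracting two copies of (5) and using the $C^1$ error bound, we get

$$\rho(\Delta_{n+1})=h(\Delta_n,u_n)\rho(\Delta_n)+O(d_n/L),\qquad |q_k-q_j|_{n+1}=O(d_n/L).\tag{8}$$

**Lemma 3.** *If $0<K<2$, then for every $\Delta$*

$$\overline{\log h}(\Delta)\le\max\{\Lambda(2K/\pi),\Lambda(K)\}<0 .$$

*Proof.* At $\Delta=0$ the mean is $\Lambda(K)$. By symmetry it remains to consider $\Delta=2y$ with $0<y\le\pi/2$. Euler's product for the sine, with the factors $\pm m$ paired, gives

$$h=\prod_{m\in\mathbb Z}\Big|1-\frac{K\sin y}{y-m\pi}\cos(u+y)\Big| .$$

Hence

$$\overline{\log h}=\sum_{m\in\mathbb Z}\Lambda\Big(\frac{K\sin y}{|y-m\pi|}\Big).$$

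Every argument of $\Lambda$ lies in $(0,K]$, so every term is negative. For $m=0$ the argument lies in $[2K/\pi,K]$. Since $\Lambda$ decreases on $[0,1]$ and increases afterwards, that term alone gives the bound. ∎

*Proof of Theorem 1(a).* Let $f=\log(h+\nu)$. As $\nu\downarrow0$, the continuous functions $\bar f$ decrease to $\overline{\log h}$. By Lemma 3 and compactness we can fix $\nu$ such that

$$\max\bar f=-c_2<0,\qquad \bar f(0)\le\Lambda(K)+\varepsilon/2 .$$

For large $L$, Eq. (8) gives $d_{n+1}\le(h+\nu)d_n$. Lemma 2, with tolerance $\varepsilon'=\min(c_2,\varepsilon)/2$, then yields

$$\limsup\frac1n\log d_n\le\limsup\frac1n\sum_{l<n}\bar f(\Delta_l)+\varepsilon' .$$

The right-hand side is negative, so $\Delta_n\to0$. The same inequality now has a right-hand side of at most $\Lambda(K)+\varepsilon$.

Between sections the distance changes by a bounded factor. Finally, a union of exceptional sets over the pairs $j,k$ obeys the same dimension bound, so $N$ is arbitrary. ∎

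*Proof of Theorem 2.* The extra bias adds $\mu\Omega t/\pi$ to the linear response of junction $k$, that is, $\mu$ per half period. We absorb its value at the $n$th outer kick into $z_k$. Then (5) holds for junction $k$ with an added constant $\mu$, which does not affect the proof of Lemma 2. Moreover

$$\Delta_{n+1}=\Delta^+(\Delta_n,u_n)+\mu+O(1/L),$$

and the true phase difference at the section is $\Delta_n+O(\mu+1/L)$.

Let $K<2$, and take $\nu$ as in the previous proof. Expanding in $\chi$ shows that $\overline{(h+\nu)^\chi}\le1-c_3$ for some $\chi\in(0,1)$ and $c_3>0$. For large $L$,

$$\rho(\Delta_{n+1})^\chi\le h^\chi\rho(\Delta_n)^\chi+\mu^\chi .$$

Average this over $n$, and apply Lemma 2 to $f=h^\chi\rho^\chi$ with tolerance $\mu^\chi$. The upper time average of $\rho^\chi$ is then at most $2\mu^\chi/c_3$. Since $\rho\le\rho^\chi$, the first claim follows.

Let $K>2$. Choose $e>0$ with $c_4=\log\frac{(1-e)K}{2(1+e)}>0$, and put

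$$V=\log(\rho+\nu),\qquad f(\Delta,u)=V(\Delta^++\mu)-V(\Delta).$$

Represent $\Delta$ in $[-\pi,\pi]$. There are $\rho_0,\mu_0>0$, depending only on $K$, such that $\rho(\Delta^++\mu)\ge(1-e)|\Delta^++\mu|/2$ whenever $\rho(\Delta)\le\rho_0$ and $\mu\le\mu_0$. We choose $\nu$ small compared with $\mu$ and distinguish three cases.

- If $\nu/e\le\rho\le\rho_0$, we use that the mean of $\log|a-b\cos u|$ is at least $\log(|b|/2)$ for every real $a$. With $|b|=2K\rho$ this gives $\bar f\ge c_4$.
- If $\rho<\nu/e$, then $\rho(\Delta^++\mu)\ge\mu/4$. So $f\ge c_4$ once $\nu$ is small enough.
- If $\rho>\rho_0$, then $\bar f\ge-C_4$, with $C_4$ depending only on $K$. Indeed, the mean of $\log|\sin(a-b\cos u)|$ is bounded below for $K\rho_0\le|b|\le K$.

The increments of the bounded sequence $V(\Delta_n)$ have time average zero. They differ from $f(\Delta_n,u_n)$ by $O(1/\nu L)$. By Lemma 2 we can therefore make the upper time average of $\bar f(\Delta_n)$ at most $c_4/2$. It follows that $\rho(\Delta_n)>\rho_0$ at a set of times of lower density at least $c_4/(2c_4+2C_4)$. Decreasing $\mu_0$ if necessary gives the second claim. ∎

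### Strongly chaotic trajectories

*Proof of Proposition 3(a).* Write $v=(v_\theta,v_p)$. Suppose that $|\cos(\theta+a_n)|\ge2L^{-\eta}$. Then the derivative of (4) preserves the cone $L|v_p|\le2|v_\theta|$ and expands $|v_\theta|$ by at least $L^{1-\eta}$. So a point whose orbit always satisfies this inequality is strongly chaotic, and all its times are good.

Divide the circle into equal cells of length about $L^{-0.3}$. Call a cell *allowed* at time $n$ if the inequality holds throughout it. An interval of generation $n$ is a subinterval of one of generation $n-1$ that $\theta_n$ maps onto an allowed cell. For $n=0$ the parent is $[0,2\pi]$.

On an interval of generation $n-1\ge0$, the variable $\theta_n$ sweeps a length between $cL^{0.6}$ and $CL^{0.7}$. The initial curve is straight, so (6) holds there pointwise for all $n$. It shows that $\log D_n$ varies by $O(L^{-0.1})$. Hence each generation discards at most a fraction $\zeta=CL^{-\eta}$ of each parent.

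Distribute a unit mass among the children of each interval in proportion to their lengths. An interval of generation $n$ has length at most $L^{-0.9n}$, and its mass is at most $(1-\zeta)^{-n-1}$ times its length. An arbitrary interval of length $\ell\in(L^{-0.9(n+1)},L^{-0.9n}]$ therefore has mass at most

$$3\ell(1-\zeta)^{-n-2}\le C\ell^{\,1-C\zeta/\log L}.$$

By the mass distribution principle [18], the limit set has dimension at least $1-C\zeta/\log L$. ∎

*Proof of Theorem 1(b).* Start at a section with $p=q_j=q_k=0$ and with distinct constant phases $z_j,z_k$. Repeat the last construction, but also discard every subinterval on which $h(\Delta_n,u_n)<\nu$ somewhere.

By (7), $Y_n$ varies by $O(L^{-0.2})$ on a parent interval. For fixed $\Delta$, the inequality $h<2\nu$ confines $\cos(u+\Delta/2)$ to boundedly many intervals of length $C\nu$. So it holds on a set of $u$ of measure at most $C\sqrt\nu$. Since $B=0$, the discarded fraction is $\zeta\le C\sqrt\nu$ for large $L$. The limit set has dimension at least $1-C\sqrt\nu/\log L$.

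On this set, Eq. (8) gives by induction

$$|q_k-q_j|\le\rho(\Delta_n),\qquad \rho(\Delta_{n+1})\ge(h-C/L)\,\rho(\Delta_n).$$

Apply Lemma 2 to $f=\log\max(h,\nu)$ with tolerance $\Lambda(K)/2>0$. If $\Delta_n\to0$, then $\bar f(\Delta_n)\to\bar f(0)\ge\Lambda(K)$. For large $L$, $\rho(\Delta_n)$ would then grow exponentially, which is a contradiction.

The exceptional set of Lemma 2 has dimension at most $1-c/(\log^2\nu\,\log L)$, with $c$ independent of $\nu$. Choose $\nu$ so small that $C\sqrt\nu<\min(\varepsilon,c/\log^2\nu)$. Removing the exceptional set then does not lower the dimension. ∎

*Proof of Proposition 3(b).* We follow the idea of [19]. The jitter $\sigma_n$ on the $n$th interval shifts $a_n$ by $\sigma_n(M/2-1+e^{-M/2})/\beta^2$, up to an error that is absorbed in Lemma 1. Conditionally on the earlier jitter, $\theta_n+a_n$ therefore has density at most $CL^{\eta/8}$.

Put $y=Lv_p$ and $\|v\|=\max(|v_\theta|,|y|)$. Up to errors $O(L^{-2}\|v\|)$,

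$$v_\theta'=T,\qquad y'=e^{-M}(T-v_\theta),\qquad T=\big(1-L\cos(\theta_n+a_n)\big)v_\theta+y .$$

The determinant is $e^{-M}$, so any step reduces $\|v\|$ by at most a factor $CL$.

Call a step *regular* if $|T|\ge L^{1-\eta/2}|v_\theta|$. At an irregular step the cosine lies within $L^{-\eta/2}$ of a value fixed by the past. This has conditional probability at most $CL^{-\eta/4}L^{\eta/8}$. By the strong law for bounded martingale differences, the irregular steps almost surely have upper density at most $CL^{-\eta/8}$.

At a regular step $\|v\|\le CL^{\eta/2}|T|$, so the errors are negligible and $|y'|\le2|v_\theta'|$. A second consecutive regular step therefore multiplies $\|v\|$ by at least $L^{1-\eta/2}/3$. Summing logarithms gives $\lambda\ge(1-\eta)\log L$ almost surely for each $\xi$, when $L$ is large. Fubini's theorem completes the proof. ∎

## IV. CONCLUSIONS

For the strongly driven star of Josephson junctions we have proved that the synchronization threshold is $\alpha+\beta=\kappa/2$. Above it, any number of outer junctions converge exponentially from arbitrary initial states. The guaranteed contraction is strongest at $\alpha+\beta=\kappa$, where it approaches a factor of two per half period. The threshold decreases as $i_0^{-1/2}$, so arbitrarily weak coupling can suffice. The same threshold separates stars that tolerate a small bias mismatch from those that do not.

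The results have three limits.

1. They are asymptotic, and we have not computed $L_0$ or $\kappa_0$. The regime admits the values of $i_{dc}$, $\beta/\Omega$ and $\Omega\tau$ used in [3], for which $w<0$. It does not contain the point $i_0=0.7$, $\alpha/\beta=1.8$ simulated there.
2. Delays with $0<w<w_0$ are not treated.
3. With constant bias, we have shown that the strongly chaotic initial phases have dimension close to one, but not that they have positive Lebesgue measure. That is a question about the dissipative standard map alone. Even for the area-preserving map, positivity of the exponent on a set of positive area was obtained only recently [20]. The weak jitter of Proposition 3(b) removes this limit.

## REFERENCES

[1] D. D'Humieres, M. R. Beasley, B. A. Huberman and A. Libchaber, Phys. Rev. A 26, 3483 (1982).

[2] L. Ozyuzer et al., Science 318, 1291 (2007).

[3] E. M. Shahverdiev, L. H. Hashimova, P. A. Bayramov and R. A. Nuriev, J. Supercond. Nov. Magn. 28, 3499 (2015); arXiv:1509.03825.

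[4] E. M. Shahverdiev, L. H. Hashimova, P. A. Bayramov and R. A. Nuriev, J. Supercond. Nov. Magn. 27, 2225 (2014); arXiv:1506.02352.

[5] E. M. Shahverdiev, L. H. Hashimova, P. A. Bayramov, R. A. Nuriev and M. V. Qocayeva, arXiv:1804.01593.

[6] R. N. Chitra and V. C. Kuriakose, arXiv:0708.2759.

[7] T. Kaijser, Physica D 68, 201 (1993).

[8] H. Nakao, K. Arai, K. Nagai, Y. Tsubo and Y. Kuramoto, Phys. Rev. E 72, 026220 (2005).

[9] W. Braun, A. Pikovsky, M. A. Matias and P. Colet, EPL 99, 20006 (2012).

[10] V. P. H. Goverse, A. J. Homburg and J. S. W. Lamb, arXiv:2503.08244.

[11] A. J. Homburg, Ergodic Theory Dynam. Systems 32, 2011 (2012); arXiv:1108.1093.

[12] K. Rajasekar, arXiv:2508.21645.

[13] B. V. Chirikov, Phys. Rep. 52, 263 (1979); B. V. Chirikov and D. L. Shepelyansky, Sov. Phys. Tech. Phys. 27, 156 (1982).

[14] J. F. Alves, C. Bonatti and M. Viana, Invent. Math. 140, 351 (2000).

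[15] M. Viana, Publ. Math. IHÉS 85, 63 (1997).

[16] G. M. Zaslavsky, Phys. Lett. A 69, 145 (1978).

[17] K. Azuma, Tôhoku Math. J. 19, 357 (1967).

[18] K. Falconer, *Fractal Geometry* (Wiley, Chichester, 1990), Chapter 4.

[19] A. Blumenthal, J. Xue and L.-S. Young, Ann. of Math. 185, 285 (2017).

[20] OpenAI, *Positive Metric Entropy for the Standard Map at Large Parameters*, preprint (2026), github.com/openai/math; S. Slijepčević, arXiv:2611.09361.
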